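# The Longo–Roberts dimension from Riesz and Cauchy–Schwarz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Longo and Roberts proved that objects with conjugates in a tensor C\*-category with irreducible unit carry a canonical trace, and that the resulting dimension is additive, multiplicative and minimal. We give a short proof that uses neither finite-dimensionality nor decomposition into irreducibles. The Riesz representation theorem turns any solution of the conjugate equations into a standard one by an explicit formula. One application of the Cauchy–Schwarz inequality then gives the trace property, independence of choices, minimality and uniqueness. Finite-dimensionality, the starting point of the earlier proofs, becomes a corollary.

## 1. The theorem and its history

Let $\mathcal T$ be a strict tensor C\*-category with unit $\iota$. Write $(\rho,\sigma)$ for the Banach space of arrows $\rho\to\sigma$, and assume $(\iota,\iota)=\mathbb C$. Juxtaposition means tensor product for objects and composition for arrows. Each $(\iota,\alpha)$ is a Hilbert space in its given norm, with inner product $\langle\xi,\eta\rangle=\xi^*\eta$. We do not assume that $\mathcal T$ has subobjects or direct sums.

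A *solution* for $\rho$ consists of an object $\bar\rho$, called a conjugate, and arrows $R\in(\iota,\bar\rho\rho)$, $\bar R\in(\iota,\rho\bar\rho)$ such that
$$(\bar R^*\otimes 1_\rho)(1_\rho\otimes R)=1_\rho,\qquad (R^*\otimes 1_{\bar\rho})(1_{\bar\rho}\otimes\bar R)=1_{\bar\rho}.\tag{1}$$
It defines two positive functionals on the C\*-algebra $(\rho,\rho)$:
$$\varphi_R(X)=R^*(1\otimes X)R,\qquad \psi_R(X)=\bar R^*(X\otimes 1)\bar R .$$
The solution is *balanced* if $\varphi_R=\psi_R$.

**Theorem** (Longo–Roberts). *The following hold for objects that have conjugates.*

**(a) Existence.** *Every such object has a balanced solution.*

**(b) Trace.** *The functional $\operatorname{tr}_\rho=\varphi_R$ is the same for all balanced solutions for $\rho$. It is positive and faithful, and*
$$\operatorname{tr}_\rho(VT)=\operatorname{tr}_\sigma(TV)\qquad\text{for }T\in(\rho,\sigma),\ V\in(\sigma,\rho).$$
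*We put $d(\rho)=\operatorname{tr}_\rho(1)$.*

**(c) Minimality and uniqueness.** *Every solution $(S,\bar S)$ for $\rho$ satisfies $\|S\|\,\|\bar S\|\ge d(\rho)$. If $(R,\bar R)$ is a balanced solution for $\rho$, the following are equivalent:*

- *(i) $(S,\bar S)$ is balanced;*
- *(ii) $\|S\|^2=\|\bar S\|^2=d(\rho)$;*
- *(iii) $S=(U\otimes1)R$ and $\bar S=(1\otimes U)\bar R$ for a unitary $U$, necessarily unique.*

*In particular, $\|S\|\,\|\bar S\|=d(\rho)$ if and only if $(tS,t^{-1}\bar S)$ is balanced for some $t>0$.*

**(d) Additivity and multiplicativity.** *Products of balanced solutions are balanced, $\operatorname{tr}_{\rho\sigma}(X_1\otimes X_2)=\operatorname{tr}_\rho(X_1)\operatorname{tr}_\sigma(X_2)$, and*
$$d(\rho\oplus\sigma)=d(\rho)+d(\sigma),\qquad d(\rho\sigma)=d(\rho)d(\sigma),\qquad d(\bar\rho)=d(\rho).$$

This is the main theorem of [LR]; see Lemmas 3.7 and 3.9, Corollary 3.10 and Theorem 3.11 in the arXiv version. It is phrased there in terms of *standard* solutions, which are assembled from irreducible objects. In §3 we show that these are exactly the balanced solutions, so our trace and dimension are the original ones.

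### Earlier proofs

For subfactors, Hiai [H] characterized the expectation of minimal index by a balancing condition. Multiplicativity of the minimal index is due to Kosaki and Longo [KL, L]. Kawakami and Watatani [KW] gave a simple proof based on the balancing condition.

The categorical proof in [LR] has these steps:

1. Prove a Pimsner–Popa inequality and deduce that $(\rho,\rho)$ is finite-dimensional.
2. Show that subobjects have conjugates, and decompose $\rho$ into irreducibles.
3. Define standard solutions from the decomposition, and check independence of the choices.
4. Prove the trace property by computing matrix entries.
5. Show by a spectral argument that standard is equivalent to balanced.
6. Prove minimality by a second spectral argument.
7. Check that products of balanced solutions are balanced.

The simplest later treatments I know are those of Yamagami [Y], Neshveyev and Tuset [NT, §2.2] and, for bimodules, Bartels, Douglas and Henriques [BDH, §§4–5]. See [GL, P] for extensions to reducible units. The first two also work with irreducible decompositions. The third obtains a balanced solution by perturbing an arbitrary one, as we do. To find the perturbation, it proves finite-dimensionality and then solves an equation between density matrices for an auxiliary trace.

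### What is new

The contribution is the proof. Steps 1–6 are replaced by two short propositions, which I have not found in the literature in this form.

- **Proposition 2** shows directly that $\psi_R=\varphi_R(D\,\cdot)$ for a positive invertible $D$, and that perturbing by $D^{1/4}$ balances the solution. This gives the formulas
$$\operatorname{tr}_\rho(X)=\varphi_R(D^{1/2}X),\qquad d(\rho)=\varphi_R(D^{1/2})$$
in terms of an *arbitrary* solution.
- **Proposition 3** is a single inequality from which both (b) and (c) follow.

Lemma 1 is the usual Frobenius reciprocity, and step 7 is the computation of [LR, Theorem 3.8]. Both are proved below. Obtaining a density from the Riesz theorem goes back to von Neumann's proof of the Radon–Nikodym theorem, and our positivity argument is the familiar one for Radon–Nikodym derivatives in a commutant. A related derivative in subfactor theory is Kawakami's indicial derivative [K].

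The only outside results we use are the Riesz theorem, the Cauchy–Schwarz inequality and three basic facts about C\*-algebras: \*-homomorphisms are contractive, faithful representations detect positivity, and the continuous functional calculus.

## 2. The proof

### 2.1 Frobenius reciprocity

**Lemma 1.** *Let $(R,\bar R)$ and $(S,\bar S)$ be solutions for $\rho$ and $\sigma$. Every $\xi\in(\iota,\bar\rho\sigma)$ can be written as*
$$\xi=(1\otimes T)R=(A\otimes 1)S\tag{2}$$
*for unique $T\in(\rho,\sigma)$ and $A\in(\bar\sigma,\bar\rho)$. They satisfy $\|T\|\le\|\bar R\|\,\|\xi\|$ and*
$$\bar S^*(T\otimes 1)=\bar R^*(1\otimes A).\tag{3}$$

*Proof.* By (1) and its adjoints, (2) forces
$$T=(\bar R^*\otimes1_\sigma)(1_\rho\otimes\xi),\qquad A=(1_{\bar\rho}\otimes\bar S^*)(\xi\otimes1_{\bar\sigma}).$$
Conversely, for these arrows,
$$(1\otimes T)R=(1\otimes\bar R^*\otimes1)(R\otimes1_{\bar\rho\sigma})\xi=\xi,\qquad (A\otimes1)S=(1\otimes\bar S^*\otimes1)(1_{\bar\rho\sigma}\otimes S)\xi=\xi .$$
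The formula for $T$ gives the norm bound. Both sides of (3) equal $(\bar R^*\otimes\bar S^*)(1_\rho\otimes\xi\otimes1_{\bar\sigma})$. ∎

Take the two solutions to be equal. Then for each $b\in(\bar\rho,\bar\rho)$ there is $X\in(\rho,\rho)$ with
$$(b\otimes1)R=(1\otimes X)R,\qquad \bar R^*(1\otimes b)\bar R=\psi_R(X).\tag{4}$$
In particular, if $(R,\bar R)$ is balanced, then
$$R^*(b\otimes1)R=\bar R^*(1\otimes b)\bar R\qquad\text{for all }b\in(\bar\rho,\bar\rho).\tag{5}$$
This says that the solution $(\bar R,R)$ for $\bar\rho$ is balanced too.

### 2.2 Balancing a solution

If $(R,\bar R)$ is a solution and $Y\in(\rho,\rho)$ is invertible, then
$$R_Y=(1\otimes Y)R,\qquad \bar R_Y=\big((Y^*)^{-1}\otimes1\big)\bar R$$
is again a solution, since the extra factors cancel in (1). A zero object ($1_\rho=0$) has only zero solutions, and these are balanced. For any other object $R\neq0$.

**Proposition 2.** *Let $(R,\bar R)$ be any solution for a nonzero object $\rho$, and write $\varphi=\varphi_R$, $\psi=\psi_R$. There is a unique $D\in(\rho,\rho)$ with $\psi(X)=\varphi(DX)$ for all $X$. It is positive and invertible, and $(R_Y,\bar R_Y)$ is balanced for $Y=D^{1/4}$.*

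*Proof.* By Lemma 1, the rule $(1\otimes X)R\mapsto\psi(X)$ defines a bounded functional on the Hilbert space $H=(\iota,\bar\rho\rho)$. Write its Riesz vector as $(1\otimes D^*)R$. This gives the unique $D$ with $\psi(X)=\varphi(DX)$. By (4),
$$R^*(b\otimes D)R=\bar R^*(1\otimes b)\bar R\qquad\text{for all }b\in(\bar\rho,\bar\rho).$$
Every $\xi\in H$ has the form $(c\otimes1)R$. Taking $b=c^*c$, we get
$$\langle\xi,(1\otimes D)\xi\rangle=\|(1\otimes c)\bar R\|^2\ \ge\ \|R\|^{-2}\|c\|^2\ \ge\ \|R\|^{-4}\|\xi\|^2 .$$
The first inequality is the bound of Lemma 1 for the solution $(\bar R,R)$. The representation $X\mapsto1\otimes X$ of $(\rho,\rho)$ on $H$ is faithful, again by Lemma 1. Hence $D\ge\|R\|^{-4}1$.

Since $\varphi$ and $\psi$ are Hermitian, taking complex conjugates in $\psi(X^*)=\varphi(DX^*)$ gives $\psi(X)=\varphi(XD)$. Thus $D$ lies in the closed unital subalgebra
$$\{Z\in(\rho,\rho):\varphi(ZX)=\varphi(XZ)\text{ for all }X\},$$
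and therefore so does $Y=D^{1/4}$. It follows that
$$\psi_{R_Y}(X)=\psi(Y^{-1}XY^{-1})=\varphi(Y^3XY^{-1})=\varphi(YXY)=\varphi_{R_Y}(X).\qquad∎$$

This proves (a). The common value in the last line is $\varphi(D^{1/2}X)$, which is the formula announced in §1.

### 2.3 The inequality

**Proposition 3.** *Let $(R,\bar R)$ be a balanced solution for $\rho$, and let $(S,\bar S)$ be any solution for $\sigma$. For every $T\in(\rho,\sigma)$,*
$$\varphi_R(T^*T)^2\le\varphi_S(TT^*)\,\psi_S(TT^*).\tag{6}$$

*Proof.* Choose $A$ with $(1\otimes T)R=(A\otimes1)S$. Then
$$\varphi_R(T^*T)=R^*(A\otimes T^*)S=\big\langle (A^*\otimes1)R,\ (1\otimes T^*)S\big\rangle .\tag{7}$$
The second vector has squared norm $\varphi_S(TT^*)$. By (5) and (3), the first has squared norm
$$R^*(AA^*\otimes1)R=\bar R^*(1\otimes AA^*)\bar R=\bar S^*(TT^*\otimes1)\bar S=\psi_S(TT^*).$$
Apply the Cauchy–Schwarz inequality. ∎

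### 2.4 Proof of (b), (c) and (d)

**(b)** If both solutions are balanced, (6) reads $\varphi_R(T^*T)\le\varphi_S(TT^*)$. Exchanging the solutions and replacing $T$ by $T^*$ gives the reverse inequality. By polarization,
$$\varphi_R(VT)=\varphi_S(TV)\qquad\text{for }T\in(\rho,\sigma),\ V\in(\sigma,\rho).$$
This is the trace property. The case $\sigma=\rho$, $V=1$ is independence of the solution. Faithfulness follows from $\varphi_R(T^*T)=\|(1\otimes T)R\|^2$ and Lemma 1.

**(c)** Take $\sigma=\rho$ and $T=1$ in Proposition 3; the two conjugates may differ. Then (6) gives $d(\rho)\le\|S\|\,\|\bar S\|$, while (2) and (3) read
$$R=(A\otimes1)S,\qquad \bar S=(1\otimes A^*)\bar R .$$

Condition (i) implies (ii) by (b).

Assume (ii). The two vectors in (7) have squared norm $d(\rho)$ and inner product $d(\rho)$, so they are equal: $S=(A^*\otimes1)R$. Hence $S=(A^*A\otimes1)S$ and $R=(AA^*\otimes1)R$. By the uniqueness in Lemma 1, $A$ is unitary and $U=A^*$ is the only arrow satisfying (iii).

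Finally, (iii) gives $\varphi_S=\varphi_R$ and $\psi_S=\psi_R$, and hence (i).

**(d)** Equation (5) gives $d(\bar\rho)=\|\bar R\|^2=d(\rho)$. If $W_i\in(\rho_i,\rho)$ are finitely many isometries with $\sum_iW_iW_i^*=1$, then (b) gives
$$d(\rho)=\sum_i\operatorname{tr}_\rho(W_iW_i^*)=\sum_i\operatorname{tr}_{\rho_i}(W_i^*W_i)=\sum_i d(\rho_i).$$

Now let $(R,\bar R)$ and $(S,\bar S)$ be balanced solutions for $\rho$ and $\sigma$. Their *product* is
$$P=(1_{\bar\sigma}\otimes R\otimes1_\sigma)S,\qquad \bar P=(1_\rho\otimes\bar S\otimes1_{\bar\rho})\bar R .$$
It is a solution for $\rho\sigma$, because each left side in (1) is the tensor product of the corresponding left sides for the two given solutions. For $X\in(\rho\sigma,\rho\sigma)$ put
$$X'=(R^*\otimes1)(1\otimes X)(R\otimes1)\in(\sigma,\sigma),\qquad X''=(1\otimes\bar S^*)(X\otimes1)(1\otimes\bar S)\in(\rho,\rho).$$
Both $\psi_S(X')$ and $\varphi_R(X'')$ equal $(R\otimes\bar S)^*(1\otimes X\otimes1)(R\otimes\bar S)$. Therefore
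$$\varphi_P(X)=\varphi_S(X')=\psi_S(X')=\varphi_R(X'')=\psi_R(X'')=\psi_P(X),$$
so the product is balanced. For $X=X_1\otimes X_2$ we have $X'=\operatorname{tr}_\rho(X_1)X_2$, and so
$$\operatorname{tr}_{\rho\sigma}(X_1\otimes X_2)=\operatorname{tr}_\rho(X_1)\operatorname{tr}_\sigma(X_2).$$
Taking $X_1$ and $X_2$ to be identities gives $d(\rho\sigma)=d(\rho)d(\sigma)$. This completes the proof of the Theorem. ∎

## 3. Recovering the original definition

Nothing in this section was used above. We deduce from the Theorem the structure on which the original definition rests, and check that the two definitions agree.

**Corollary 4.** *If $\rho$ has a conjugate, then $\dim(\rho,\rho)\le d(\rho)^2$. In particular, $d(\rho)\ge1$ unless $\rho$ is zero.*

*Proof.* Let $V_1,\dots,V_n$ be orthonormal in $(\iota,\bar\rho\rho)$, which is isomorphic to $(\rho,\rho)$ by Lemma 1. Then $\sum_i V_iV_i^*$ is a projection. Since $d(\iota)=1$,
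$$n=\sum_i\operatorname{tr}_\iota(V_i^*V_i)=\operatorname{tr}_{\bar\rho\rho}\Big(\sum_iV_iV_i^*\Big)\le d(\bar\rho\rho)=d(\rho)^2.\qquad∎$$

Suppose now that $\mathcal T$ has subobjects and finite direct sums. In [LR] a solution is called *standard* if
$$R=\sum_i(\bar W_i\otimes W_i)R_i,\qquad \bar R=\sum_i(W_i\otimes\bar W_i)\bar R_i.\tag{8}$$
Here $(R_i,\bar R_i)$ are solutions for irreducible objects $\rho_i$ with $\|R_i\|=\|\bar R_i\|$, and the isometries $W_i$ and $\bar W_i$ exhibit $\rho=\bigoplus\rho_i$ and $\bar\rho=\bigoplus\bar\rho_i$.

**Corollary 5.** *Objects with conjugates are closed under direct sums and subobjects, and each is a finite direct sum of irreducibles. A solution is standard if and only if it is balanced.*

*Proof.* For any objects $\rho_i$ and any solutions $(R_i,\bar R_i)$, formula (8) defines a solution with
$$\varphi_R(X)=\sum_i\varphi_{R_i}(W_i^*XW_i),\qquad \psi_R(X)=\sum_i\psi_{R_i}(W_i^*XW_i),$$
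because all cross terms vanish. So direct sums have conjugates. For irreducible $\rho_i$, being balanced just means $\|R_i\|=\|\bar R_i\|$. Hence standard solutions are balanced.

Next let $(R,\bar R)$ be balanced, let $W\in(\sigma,\rho)$ be an isometry, and put $E=WW^*$ and $u=2E-1$. Since $u$ is a self-adjoint unitary, the solution $(R_u,\bar R_u)$ satisfies (c)(ii). So there is a unitary $U$ with
$$(1\otimes u)R=(U\otimes1)R,\qquad (u\otimes1)\bar R=(1\otimes U)\bar R.$$
Then $(U^2\otimes1)R=(1\otimes u^2)R=R$, so $U^2=1$. Thus $F=(1+U)/2$ is a projection, and
$$(1\otimes E)R=(F\otimes1)R,\qquad (E\otimes1)\bar R=(1\otimes F)\bar R .$$
Write $F=\bar W\bar W^*$ with $\bar W$ an isometry. For the pair $(\bar W^*\otimes W^*)R$, $(W^*\otimes\bar W^*)\bar R$, the left sides of (1) are $W^*EW=1$ and $\bar W^*F\bar W=1$. So $\sigma$ has a conjugate.

By Corollary 4, $1_\rho$ is a finite sum of minimal projections. Hence $\rho$ is a finite direct sum of irreducibles with conjugates. Rescaling solutions for these and applying (8) produces a standard solution for $\rho$. By (c), any balanced solution is obtained from this one by replacing each $\bar W_i$ with $U\bar W_i$ for a unitary $U$, so it is standard too. ∎

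## 4. Remarks

**Left inverses.** The standard left inverse of [LR] is the family of maps $X\mapsto(R^*\otimes1)(1\otimes X)(R\otimes1)$ for a standard solution. By (c)(iii) it does not depend on the solution. The left inverse of a product solution is the composite of the two left inverses. So (d) also shows that standard left inverses compose to a standard left inverse, which is [LR, Corollary 3.10(b)].

**2-C\*-categories.** The argument never interchanges tensor factors, and it only forms products that make sense for 1-arrows. It therefore applies unchanged to 1-arrows in a 2-C\*-category whose units are irreducible, the setting of [LR, §7]. One takes $\rho$ and $\sigma$ parallel in Lemma 1 and Proposition 3, and composable in the product computation.

**An example.** For a finite-dimensional Hilbert space, a solution has $\varphi=\operatorname{Tr}(Q\,\cdot)$ and $\psi=\operatorname{Tr}(Q^{-1}\cdot)$ for some positive invertible $Q$. Then $D=Q^{-2}$, and $\varphi(D^{1/2}X)=\operatorname{Tr}X$. Inequality (6) becomes
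$$\operatorname{Tr}(T^*T)^2\le\operatorname{Tr}(QTT^*)\operatorname{Tr}(Q^{-1}TT^*).$$
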